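\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\Id}{\mathrm{d}}
\newcommand{\LO}{\mathcal{B}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\UV}{\Lambda}
\newcommand{\ad}{a^\dagger}
\newcommand{\expv}[1]{\epsilon(#1)}
\newcommand{\mpart}{m_{\mathrm{p}}}
\newcommand{\mbos}{m_{\mathrm{b}}}
\newcommand{\Eren}{E^{\mathrm{ren}}_{\Lambda}}
\newcommand{\Hfree}{H_{\mathrm{free}}}
\newcommand{\ol}[1]{\overline{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
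\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[A short proof of a Feynman--Kac formula]{A short proof of the
Feynman--Kac formula for the relativistic Nelson model in two spatial dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Hinrichs and Matte found a Feynman--Kac formula for the renormalized
relativistic Nelson model in two spatial dimensions. We give a short proof of
their theorem in its original generality: for any number of particles, any
coupling constant and all Kato decomposable potentials, with the explicit
renormalized action, and at every point of configuration space. A second moment
bound on the action is derived one boson mode at a time. Since the ultraviolet
divergence is logarithmic, Chebyshev's inequality and the Markov property turn
this bound into exponential moments of all orders. The proof includes the
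construction of the renormalized Hamiltonian and gives a rate for the norm
convergence of the semigroups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General introduction}

\noindent
In Nelson's model \cite{Nel64a,Nel64b}, quantum particles are coupled linearly
to a scalar boson field, and the ultraviolet cutoff can be removed at the price
of a divergent energy shift. This remains true for particles with relativistic
kinetic energy in two spatial dimensions. The renormalized Hamiltonian of that
model goes back to Sloan \cite{Slo74}, and Schmidt \cite{Sch19} obtained it as a
norm resolvent limit.

Feynman--Kac formulas without cutoff were derived for the non-relativistic model
in \cite{GHL14,MM18}. Hinrichs and Matte \cite[Theorem~2.1]{HM24} proved such a
formula for the relativistic model, building on \cite{MM18}. Their later article
\cite{HM25} contains a second derivation for one particle without external
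potential, which takes its key estimates from \cite{HM24}. The formula was
recently applied to the non-relativistic limit \cite{Sak26}, and there is an
analogue for the spin boson model \cite{FH26}.

Here we give a simpler proof of \cite[Theorem~2.1]{HM24}. No result of the
articles just mentioned is assumed. The proof differs from the original one in
four respects.

First, we estimate only a \emph{second} moment of the action directly. For a
fixed boson momentum this is a scalar computation, which needs no formula for
the L\'evy measure. The action with cutoff $\UV$ is at most of order $t\ln\UV$
on every path, and its $L^2$-distance to the limit is $O(\UV^{-1/2})$. By
Chebyshev's inequality these two facts give exponential moments for short times,
and the Markov property gives them for all times. This device is due to Nelson
\cite{Nel66} in the $\varphi^4_2$ theory and, in the second moment version used
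here, to Varadhan \cite{Var69} for self-intersections of planar Brownian motion.
(For other links between such actions and self-intersection local times see
\cite[\S4.3]{BT17}.) It replaces Kunita's inequality, the exponential estimate
of Applebaum and Siakalli, and Carmona's bound on Kac averages. The pathwise
bound also appears in \cite[Theorem~6.7]{HM24}, where it is applied at a single
momentum scale.

Second, the Fock space part of the integrand is a contraction applied to an
exponential vector. This identity contains all the operator bounds that we need,
for which \cite{HM24} relies on the series estimates of \cite{GMM17}.

Third, the formula with cutoff follows from uniqueness for an evolution
equation. We therefore need no separate proof that the path integrals form a
strongly continuous semigroup, and no flow relation for operator-valued
processes.

Fourth, continuity in the starting point is proved in $L^2(\PP)$ and passes to
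the expectation by the Cauchy--Schwarz inequality. This avoids Kolmogorov's
continuity criterion as well as the weighted $L^p$ to $L^q$ bounds and the
equicontinuity argument of \cite{HM24}.

From \cite{HM24,MM18} we keep the form of the integrand, its differentiation on
exponential vectors, and the monotone approximation of the potential. We also
keep the idea of extracting the counter term with It\^o's formula, for which see
\cite{GHL14} as well. These steps are proved again below. The bounds on the
minimal energy and the other applications in \cite{HM24} are not discussed; in
particular we do not track how our constants depend on the model parameters.

\subsection*{Structure and Notation}

The model is defined next, and the theorem is stated in Section~\ref{sec:main}.
Section~\ref{sec:FK} deduces it from one proposition about the integrands. That
proposition is proved in Section~\ref{sec:W}, after the action has been
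estimated in Section~\ref{sec:u}. Appendix~\ref{app:Kato} deals with the
external potential. We use the following conventions.
\begin{itemize}
\item $B_\UV$ is the open ball of radius $\UV\in[0,\infty]$ about $0$ in
$\RR^2$, and $\chi_M$ is the indicator function of a set $M$.
\item Scalar products are antilinear in the first entry. We write $\dom(\cdot)$
for domains and $\LO(\cdot)$ for spaces of bounded operators.
\item $\|Z\|_p:=\EE[\|Z\|^p]^{1/p}$ for a Banach space-valued random variable $Z$.
\item Estimates are stated for times $t\le\tau$, with $\tau\in(0,\infty)$
arbitrary. Constants $C$ may depend on the model, on $\tau$ and on exponents
called $p$ or $\theta$. They never depend on $t$, on positions or on cutoffs.
\end{itemize}

\subsection{The model}

\noindent
Fix a particle number $N\in\NN$, masses $\mpart\ge0$ and $\mbos>0$, and a
coupling constant $g\in\RR\setminus\{0\}$. Define functions of $k\in\RR^2$ by
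\begin{gather*}
\psi(k):=(|k|^2+\mpart^2)^{1/2}-\mpart,\qquad \omega(k):=(|k|^2+\mbos^2)^{1/2},\\
v:=g\omega^{-1/2},\qquad v_\UV:=\chi_{B_\UV}v,\qquad \beta:=(\omega+\psi)^{-1}v.
\end{gather*}
Radial functions are also regarded as functions of the radius. Note that
$0\le\psi\le\omega$, that $0\le v\beta\le g^2\omega^{-2}$, and that
\begin{equation}\label{eq:radial}
\int_{B_\UV}\frac{\Id k}{\omega^2}=2\pi\ln\frac{\omega(\UV)}{\mbos},\qquad
\int_{B_\UV^c}\frac{\Id k}{\omega^{2+\delta}}=\frac{2\pi}{\delta\,\omega(\UV)^{\delta}},
\qquad\delta>0,\ \UV<\infty.
\end{equation}
For $x=(x_1,\ldots,x_N)$ and $\xi=(\xi_1,\ldots,\xi_N)$ in $\RR^{2N}$ we put
\[
\zeta(x,k):=\sum_{j=1}^N\eul^{-\ii k\cdot x_j},\qquad \zeta(x):=\zeta(x,\cdot),
\qquad\psi_X(\xi):=\sum_{j=1}^N\psi(\xi_j).
\]

Let $\Fock$ be the bosonic Fock space over $L^2(\RR^2)$, with field energy
$\Id\Gamma(\omega)$ and field operators $\varphi(h)$. The free Hamiltonian on
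$L^2(\RR^{2N},\Fock)$ is $\Hfree:=\psi_X(-\ii\nabla)+\Id\Gamma(\omega)$. The
external potential $V:\RR^{2N}\to\RR$, with positive and negative parts $V_\pm$,
is assumed to be Kato decomposable as defined in Section~\ref{ssec:Levy}. Such a
$V$ is locally integrable, and $V_-$ is infinitesimally form bounded relative to
$\psi_X(-\ii\nabla)$; see \cite[Theorem~III.1 and the subsequent
remarks]{CMS90}. For $\UV\in[0,\infty)$, the sum
\[
H_\UV:=\Hfree+\varphi(\zeta(x)v_\UV)+V(x)+N\Eren,\qquad
\Eren:=\int_{B_\UV}v\beta\,\Id k,
\]
is therefore a closed semibounded form on
$\dom(\Hfree^{1/2})\cap\dom(V_+^{1/2})$. The associated selfadjoint operator is
denoted by the same symbol.

\section{Main result}\label{sec:main}

\noindent
We first list the textbook facts on Fock space and on L\'evy processes that will
be used. Then we define the integrand and state the theorem.

\subsection{Operators on Fock space}\label{ssec:Fock}

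See \cite{Ara18,Par92} for the following. The exponential vectors
$\expv{f}:=((n!)^{-1/2}f^{\otimes n})_{n\ge0}$, $f\in L^2(\RR^2)$, are total in
$\Fock$, and those with $f\in\dom(\omega)$ span a core for $\Id\Gamma(\omega)$.
With $a(h)$ denoting the annihilation operator,
\begin{equation}\label{eq:expv}
\langle\expv{f}|\expv{h}\rangle=\eul^{\langle f|h\rangle},\quad
a(h)\expv{f}=\langle h|f\rangle\expv{f},\quad
\eul^{-t\Id\Gamma(\omega)}\expv{f}=\expv{\eul^{-t\omega}f}.
\end{equation}
The creation operator is $\ad(h):=a(h)^*$, and $\varphi(h)$ is the closure of
$a(h)+\ad(h)$. As $\mbos>0$, we have
$\|\varphi(h)(1+\Id\Gamma(\omega))^{-1/2}\|\le C\|h\|$, and each term of the
series
\begin{equation}\label{eq:F}
F_t(h):=\sum_{n=0}^\infty\frac1{n!}\ad(h)^n\eul^{-t\Id\Gamma(\omega)},
\qquad t>0,\ h\in L^2(\RR^2),
\end{equation}
is a bounded operator. This series comes from \cite{GMM17}. Its norm convergence
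is part of Lemma~\ref{lem:F} below.

\subsection{The L\'evy process and the Kato class}\label{ssec:Levy}

Let $(\Omega,\mathfrak F,(\mathfrak F_t)_{t\ge0},\PP)$ satisfy the usual
hypotheses. Let $X=(X_1,\ldots,X_N)$ be an $(\mathfrak F_t)$-L\'evy process in
$\RR^{2N}$ with c\`adl\`ag paths and
$\EE[\eul^{\ii\xi\cdot X_t}]=\eul^{-t\psi_X(\xi)}$, and write $X^x:=x+X$. The
components $X_j$ are independent. By Fourier inversion and
$\psi(k)\ge|k|-\mpart$, each $X_{j,t}$ with $t>0$ has a density bounded by
\begin{equation}\label{eq:density}
b_t:=(2\pi)^{-2}\int_{\RR^2}\eul^{-t\psi}\,\Id k\le\frac{\eul^{t\mpart}}{2\pi t^2}.
\end{equation}
Thus $X_t$ has a density bounded by $b_t^N$. Note that $b_t$ decreases in $t$.

The process $X$ has no Gaussian part. If $\nu_X$ is its L\'evy measure, the
L\'evy--Khintchine formula gives
\begin{equation}\label{eq:LK}
\int_{\RR^{2N}}|\eul^{-\ii k\cdot z_j}-1|^2\,\Id\nu_X(z)=2\psi(k),\qquad j=1,\ldots,N.
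\end{equation}
Let $\mathscr H_t$ be the Hilbert space of predictable elements of
$L^2((0,t]\times\RR^{2N}\times\Omega,\Id s\otimes\nu_X\otimes\PP)$. Integration
against the compensated jump measure $\widetilde N_X$ of $X$,
\[
I_t(G):=\int_{(0,t]\times\RR^{2N}}G(s,z)\,\Id\widetilde N_X(s,z),
\]
is a linear isometry from $\mathscr H_t$ into $L^2(\Omega,\mathfrak F_t,\PP)$,
and $\EE[I_t(G)]=0$.

We need the following case of It\^o's formula \cite[Theorem~4.4.7]{App09}. Let
$f$ be a Schwartz function on $\RR^{2N}$ or a finite sum of plane waves. Let
$A_t=A_0+\int_0^tA_s'\,\Id s$ be a complex-valued adapted process, where $A_0$
is constant and $A'$ is bounded on $[0,\tau]\times\Omega$. Then, for $t\le\tau$
and almost surely,
\begin{equation}\label{eq:Ito}
\begin{split}
A_tf(X_t^x)=A_0f(x)&+\int_0^t\big(A_s'f(X_s^x)-A_s(\psi_X(-\ii\nabla)f)(X_s^x)\big)\Id s\\
&+I_t\big(A_s(f(X_{s-}^x+z)-f(X_{s-}^x))\big).
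\end{split}
\end{equation}
The last integrand lies in $\mathscr H_t$, being bounded by a multiple of
$\min\{1,|z|\}$.

The Kato class $\mathcal K_X$ consists of the Borel functions
$f:\RR^{2N}\to[0,\infty)$ with
\[
\lim_{t\downarrow0}\sup_{x\in\RR^{2N}}\EE\bigg[\int_0^tf(X_s^x)\,\Id s\bigg]=0.
\]
We call $V$ \emph{Kato decomposable} if $V_-\in\mathcal K_X$ and
$\chi_KV_+\in\mathcal K_X$ for every compact set $K$.

\subsection{The Feynman--Kac formula}

Let $x\in\RR^{2N}$ and $t\ge0$. The arguments of the creation and annihilation
terms are the following functions of $k$:
\[
U_t^-(x):=\int_0^t\eul^{-s\omega}\zeta(X_s^x)v\,\Id s,\qquad
U_t^+(x):=\int_0^t\eul^{-(t-s)\omega}\zeta(X_s^x)v\,\Id s.
\]
They obey the pointwise bound
\begin{equation}\label{eq:Ubound}
|U_t^\pm(x)|\le N(1-\eul^{-t\omega})\,|v|/\omega,
\end{equation}
and $v/\omega\in L^2(\RR^2)$. Hence, by Fubini's theorem, they are
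$\mathfrak F_t$-measurable random elements of $L^2(\RR^2)$.

Let $J_0$ be the Bessel function of order zero, so that $|J_0(r)|\le Cr^{-1/2}$.
The effective pair potential is given by $w(0):=0$ and
\[
w(y):=2\pi\int_0^\infty J_0(r|y|)\,v(r)\beta(r)\,r\,\Id r,\qquad y\in\RR^2\setminus\{0\}.
\]
The renormalized action, called complex action in \cite{HM24} although it is
real, is
\begin{equation}\label{eq:u}
u_t(x):=w_t^N(x)-c_t^N(x)+m_t^N(x),
\end{equation}
where
\begin{align*}
w_t^N(x)&:=\sum_{j\ne\ell}\int_0^tw(X_{j,s}^x-X_{\ell,s}^x)\,\Id s,\\
c_t^N(x)&:=\langle U_t^+(x)|\zeta(X_t^x)\beta\rangle,\\
m_t^N(x)&:=I_t\big(\langle U_s^+(x)|(\zeta(X_{s-}^x+z)-\zeta(X_{s-}^x))\beta\rangle\big).
\end{align*}
Finally, with $\mathcal V_t(x):=\int_0^tV(X_s^x)\,\Id s$, we set
\begin{equation}\label{eq:W}
W_t(x):=\eul^{u_t(x)-\mathcal V_t(x)}F_{t/2}(-U_t^+(x))F_{t/2}(-U_t^-(x))^*,\qquad t>0.
\end{equation}
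Lemmas~\ref{lem:L2} and~\ref{lem:Kato} show that $u_t(x)$ and $\mathcal V_t(x)$
are well defined almost surely, for every $t$ and $x$. Their values on null sets
play no role.

\begin{thm}\label{thm:FK}
As $\UV\to\infty$, the operators $H_\UV$ converge in the norm resolvent sense to
a selfadjoint operator $H$ that is bounded from below. For all $t>0$ and
$\Psi\in L^2(\RR^{2N},\Fock)$, the vector $\eul^{-tH}\Psi$ has a unique
continuous representative, and this representative satisfies
\begin{equation}\label{eq:FK}
(\eul^{-tH}\Psi)(x)=\EE\big[W_t(x)^*\Psi(X_t^x)\big]\qquad\text{for every }x\in\RR^{2N}.
\end{equation}
Moreover, for every $\theta\in(0,1)$,
\begin{equation}\label{eq:rate}
\sup_{t\in[0,\tau]}\|\eul^{-tH_\UV}-\eul^{-tH}\|\le C\omega(\UV)^{-\theta/2}.
\end{equation}
\end{thm}

Apart from the rate \eqref{eq:rate}, this is \cite[Theorem~2.1]{HM24} together
with the existence of $H$. The proof is completed in Section~\ref{ssec:ren}.

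\section{Proof of the Feynman--Kac formula}\label{sec:FK}

\noindent
In this section we derive the theorem from Proposition~\ref{prop:W}. The later
sections, in which that proposition is proved, use nothing from this one except
the following definition.

\subsection{Cutoff integrands and the main ingredient}

\begin{defn}\label{def:cutoff}
For $\UV\in[0,\infty)$ let $U_{\UV,t}^\pm(x):=\chi_{B_\UV}U_t^\pm(x)$ and
\begin{equation}\label{eq:uUV}
u_{\UV,t}(x):=\int_0^t\langle U_{\UV,s}^+(x)|\zeta(X_s^x)v_\UV\rangle\,\Id s-tN\Eren.
\end{equation}
Let $U_{\infty,t}^\pm:=U_t^\pm$ and $u_{\infty,t}:=u_t$. For $\UV\in[0,\infty]$
and $t>0$ put
\begin{align*}
D_{\UV,t}(x)&:=F_{t/2}(-U_{\UV,t}^+(x))F_{t/2}(-U_{\UV,t}^-(x))^*,\\
W_{\UV,t}(x)&:=\eul^{u_{\UV,t}(x)-\mathcal V_t(x)}D_{\UV,t}(x),\\
(T_{\UV,t}\Psi)(x)&:=\EE\big[W_{\UV,t}(x)^*\Psi(X_t^x)\big].
\end{align*}
At $t=0$, all three are defined to be identity operators.
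\end{defn}

The scalar product in \eqref{eq:uUV} is real, as the substitution $k\mapsto-k$
shows.

\begin{prop}\label{prop:W}
Let $\UV\in[0,\infty]$, $t\in(0,\tau]$ and $x\in\RR^{2N}$. Then $W_{\UV,t}(x)$
is an $\mathfrak F_t$-measurable, separably valued random element of
$\LO(\Fock)$, and the following holds.
\begin{enumerate}
\item[{\rm(i)}] $\|W_{\UV,t}(x)\|_p\le C$ for every $p\in[1,\infty)$.
\item[{\rm(ii)}] $\|W_{\UV,t}(x)-W_{\infty,t}(x)\|_2\le C\omega(\UV)^{-\theta/2}$
for $\UV<\infty$ and every $\theta\in(0,1)$.
\item[{\rm(iii)}] $\|W_{\UV,t}(y)-W_{\UV,t}(x)\|_2\to0$ as $y\to x$.
\end{enumerate}
\end{prop}

The proof is given in Section~\ref{ssec:proofW}.

\begin{cor}\label{cor:T}
Let $\UV\in[0,\infty]$, $t\in(0,\tau]$ and $\Psi\in L^2(\RR^{2N},\Fock)$. Then
$T_{\UV,t}\Psi$ is defined everywhere and continuous. In the operator norm on
$L^2(\RR^{2N},\Fock)$ we have $\|T_{\UV,t}\|\le C$ and, for $\UV<\infty$,
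\[
\|T_{\UV,t}-T_{\infty,t}\|\le C\omega(\UV)^{-\theta/2}.
\]
\end{cor}

\begin{proof}
For a random operator $B$ and a random vector $\phi$ we have
$\|\EE[B^*\phi]\|\le\|B\|_2\|\phi\|_2$. By \eqref{eq:density},
$\|\Psi(X_t^x)\|_2\le b_t^{N/2}\|\Psi\|$ and
\[
\|\Psi(X_t^y)-\Psi(X_t^x)\|_2\le b_t^{N/2}\|\Psi(\cdot+y)-\Psi(\cdot+x)\|
\xrightarrow{\;y\to x\;}0.
\]
So (i) and (iii) imply the first assertion. The norm bounds follow from (i),
(ii) and $\int\|\Psi(X_t^x)\|_2^2\,\Id x=\|\Psi\|^2$.
\end{proof}

\subsection{The formula with ultraviolet cutoff}

\begin{thm}\label{thm:UV}
$T_{\UV,t}=\eul^{-tH_\UV}$ for all $\UV\in[0,\infty)$ and $t\ge0$.
\end{thm}

\begin{proof}
In the first two steps we assume that $V$ is bounded.

\smallskip\noindent
{\em Step~1: A pathwise derivative.}
Fix $x\in\RR^{2N}$ and $h_1,h_2\in\dom(\omega)$, and abbreviate
\begin{gather*}
L(y):=\Id\Gamma(\omega)+\varphi(\zeta(y)v_\UV)+V(y)+N\Eren,\qquad
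\vartheta_t:=\zeta(X_t^x)v_\UV,\\
\eta_t:=\eul^{-t\omega}h_2-U_{\UV,t}^+(x),\qquad
\Theta_t:=u_{\UV,t}(x)-\mathcal V_t(x)-\langle U_{\UV,t}^-(x)|h_2\rangle.
\end{gather*}
By \eqref{eq:expv} and \eqref{eq:F},
$F_s(h)^*\expv{f}=\eul^{\langle h|f\rangle}\expv{\eul^{-s\omega}f}$, and
consequently $F_s(h)\expv{f}=\expv{h+\eul^{-s\omega}f}$. Hence
$W_{\UV,t}(x)\expv{h_2}=\eul^{\Theta_t}\expv{\eta_t}$, so that
\[
A_t:=\langle\expv{h_1}|W_{\UV,t}(x)\expv{h_2}\rangle
=\eul^{\Theta_t+\langle h_1|\eta_t\rangle}.
\]
By their definitions, $\eta$ and $\Theta$ are locally absolutely continuous in
$t$, with
\[
\eta_t'=-\omega\eta_t-\vartheta_t,\qquad
\Theta_t'=-\langle\vartheta_t|\eta_t\rangle-V(X_t^x)-N\Eren .
\]
For the second relation we used that the scalar product in \eqref{eq:uUV} is
real. Both derivatives are bounded on $[0,\tau]\times\Omega$, and so is
\begin{align*}
A_t'&=-\big(\langle\omega h_1|\eta_t\rangle+\langle h_1|\vartheta_t\rangle
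+\langle\vartheta_t|\eta_t\rangle+V(X_t^x)+N\Eren\big)A_t\\
&=-\langle L(X_t^x)\expv{h_1}|W_{\UV,t}(x)\expv{h_2}\rangle.
\end{align*}
The last equality follows from \eqref{eq:expv}.

\smallskip\noindent
{\em Step~2: Uniqueness.}
Let $\Phi:=f\expv{h_1}$ with a Schwartz function $f$. Such vectors span a core
for $\Hfree$, and hence for $H_\UV$ by the Kato--Rellich theorem. We have
\[
(H_\UV\Phi)(y)=(\psi_X(-\ii\nabla)f)(y)\expv{h_1}+f(y)L(y)\expv{h_1}.
\]
Apply \eqref{eq:Ito} to $A$ and $\ol f$ and take expectations. Since
$\psi_X(-\ii\nabla)$ commutes with complex conjugation, Step~1 gives
\[
\langle(T_{\UV,t}\Phi-\Phi)(x)|\expv{h_2}\rangle
=-\int_0^t\langle(T_{\UV,s}H_\UV\Phi)(x)|\expv{h_2}\rangle\,\Id s.
\]
We integrate this against a Schwartz function $f_2(x)$ and obtain, for
$\Xi=f_2\expv{h_2}$,
\begin{equation}\label{eq:evol}
\langle T_{\UV,t}\Phi-\Phi|\Xi\rangle=-\int_0^t\langle T_{\UV,s}H_\UV\Phi|\Xi\rangle\,\Id s.
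\end{equation}
As $\|T_{\UV,s}\|\le C$ for $s\le\tau$, this identity extends to all
$\Phi\in\dom(H_\UV)$ and all $\Xi\in L^2(\RR^{2N},\Fock)$. It shows that
$t\mapsto T_{\UV,t}\Phi$ is locally Lipschitz for $\Phi\in\dom(H_\UV)$, so
$t\mapsto T_{\UV,t}$ is strongly continuous. Therefore \eqref{eq:evol} means that
$\frac{\Id}{\Id t}T_{\UV,t}\Phi=-T_{\UV,t}H_\UV\Phi$ in norm. By the product
rule, $s\mapsto T_{\UV,s}\eul^{-(t-s)H_\UV}\Phi$ has derivative zero on $[0,t]$.
Comparing its values at the endpoints, we find $T_{\UV,t}\Phi=\eul^{-tH_\UV}\Phi$.

\smallskip\noindent
{\em Step~3: Unbounded potentials.}
If $V$ is bounded from below, approximate it by $V_n:=\min\{V,n\}$. Having
treated this case, approximate a general $V$ by $V_n:=\max\{V,-n\}$. In the
first case the corresponding forms increase to the form of $H_\UV$. In the
second they decrease to it on a common domain. In both cases all forms,
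including the limit, are closed and densely defined and have a common lower
bound. The monotone convergence theorems for forms
\cite[Theorems~S.14, S.16 and VIII.20]{RS80} then give strong convergence of the
semigroups. The path integrals converge for every $x$ by dominated convergence.
Indeed, the norm of the integrand for $V_n$ is at most the norm of the integrand
for $-V_-$, to which Proposition~\ref{prop:W}(i) applies.
\end{proof}

\subsection{Removal of the cutoff}\label{ssec:ren}

\begin{proof}[Proof of Theorem~\ref{thm:FK}]
By Theorem~\ref{thm:UV} and Corollary~\ref{cor:T},
$\eul^{-tH_\UV}\to T_{\infty,t}$ in norm, uniformly in $t\in[0,\tau]$ and at the
rate claimed in \eqref{eq:rate}. Hence $(T_{\infty,t})_{t\ge0}$ is a strongly
continuous semigroup of bounded selfadjoint operators. Thus
$T_{\infty,t}=\eul^{-tH}$ for a selfadjoint $H$. The bound $\|T_{\UV,1}\|\le C$
shows that $H$ and all $H_\UV$ have a common lower bound $-c$. For $\lambda>c$,
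dominated convergence gives
\[
\|(H_\UV+\lambda)^{-1}-(H+\lambda)^{-1}\|
\le\int_0^\infty\eul^{-\lambda t}\|\eul^{-tH_\UV}-\eul^{-tH}\|\,\Id t
\xrightarrow{\;\UV\to\infty\;}0.
\]
The right hand side of \eqref{eq:FK} is $(T_{\infty,t}\Psi)(x)$, which is
continuous in $x$ by Corollary~\ref{cor:T}. Uniqueness holds because continuous
functions that agree almost everywhere are equal.
\end{proof}

\section{Estimates on the action}\label{sec:u}

\noindent
We first show that \eqref{eq:uUV} converges to \eqref{eq:u} in mean square. The
rate of this convergence then gives exponential moments.

\subsection{Convergence in mean square}

\begin{lem}\label{lem:L2}
Let $x\in\RR^{2N}$ and $t\in[0,\tau]$. The integrals in $w_t^N(x)$ converge
absolutely almost surely, the integrand of $m_t^N(x)$ belongs to $\mathscr H_t$,
and
\[
\|u_t(x)-u_{\UV,t}(x)\|_2\le C\omega(\UV)^{-1/2},\qquad\UV\in[0,\infty).
\]
\end{lem}

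\begin{proof}
Fix $k\in\RR^2$, omit it from $\omega(k)$, $\psi(k)$ and $v(k)$, and put
\begin{gather*}
Z_s:=\zeta(X_s^x,k),\qquad Y_s:=\int_0^s\eul^{-(s-r)\omega}\,\ol{Z_r}\,\Id r,\\
G_k(s,z):=Y_s\sum_{j=1}^N\eul^{-\ii k\cdot X_{j,s-}^x}(\eul^{-\ii k\cdot z_j}-1).
\end{gather*}
Then $vY_s$ is the value of $\ol{U_s^+(x)}$ at $k$. Moreover $|Z_s|\le N$,
$|Y_s|\le N/\omega$ and $Y_s'=\ol{Z_s}-\omega Y_s$. The function
$f=\zeta(\cdot,k)$ satisfies $\psi_X(-\ii\nabla)f=\psi f$. So \eqref{eq:Ito}
with $A=Y$ can be written as
\begin{equation}\label{eq:mode}
(\omega+\psi)\int_0^tY_sZ_s\,\Id s-Nt=\int_0^t(|Z_s|^2-N)\,\Id s-Y_tZ_t+I_t(G_k).
\end{equation}
We multiply this identity in $L^2(\PP)$ by $v\beta$ and integrate over
$k\in B_\UV$. The left hand side becomes $u_{\UV,t}(x)$. The three terms on the
right are compared with those in \eqref{eq:u}, starting with the last.

\smallskip\noindent
{\em The martingale.} By \eqref{eq:LK} and $\psi\le\omega$,
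\[
\|G_k\|_{\mathscr H_t}\le\frac{N^2}{\omega}(2t\psi)^{1/2}\le C\omega^{-1/2}.
\]
The map $k\mapsto G_k\in\mathscr H_t$ is continuous by dominated convergence,
and $v\beta\|G_k\|_{\mathscr H_t}\le C\omega^{-5/2}$ is integrable. Hence
$\int_{\RR^2}v\beta G_k\,\Id k$ exists as a Bochner integral in $\mathscr H_t$.
By Fubini's theorem it coincides with the pointwise integral, which is the
integrand of $m_t^N(x)$. The isometry $I_t$ commutes with Bochner integrals, so
\eqref{eq:radial} yields
\[
\bigg\|m_t^N(x)-\int_{B_\UV}v\beta I_t(G_k)\,\Id k\bigg\|_2
\le C\int_{B_\UV^c}\omega^{-5/2}\,\Id k\le C\omega(\UV)^{-1/2}.
\]

\smallskip\noindent
{\em The boundary term.} We have $c_t^N(x)=\int_{\RR^2}v\beta Y_tZ_t\,\Id k$
and $|v\beta Y_tZ_t|\le C\omega^{-3}$. Thus $B_\UV^c$ contributes at most
$C\omega(\UV)^{-1}$, on every path.

\smallskip\noindent
{\em The pair interaction.} Since
$|Z_s|^2-N=\sum_{j\ne\ell}\eul^{-\ii k\cdot(X_{j,s}^x-X_{\ell,s}^x)}$, the first
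term gives $w_t^N(x)$ with $w$ replaced by
\[
w_\UV(y):=\int_{B_\UV}\eul^{-\ii k\cdot y}v\beta\,\Id k
=2\pi\int_0^\UV J_0(r|y|)\,v(r)\beta(r)\,r\,\Id r.
\]
For $y\ne0$, the bound on $J_0$ implies
\[
|w(y)-w_\UV(y)|\le C|y|^{-1/2}\int_\UV^\infty\omega(r)^{-3/2}\,\Id r
\le C|y|^{-1/2}\omega(\UV)^{-1/2}.
\]
For $j\ne\ell$ and $s\in(0,\tau]$, the variable
$\Delta_s:=X_{j,s}^x-X_{\ell,s}^x$ has a density bounded by $b_s$. Splitting
according to whether $|\Delta_s|\ge s$, we get
$\EE[|\Delta_s|^{-1}]\le s^{-1}+2\pi sb_s\le C/s$ from \eqref{eq:density}. Hence
\[
\bigg\|\int_0^t|w-w_\UV|(\Delta_s)\,\Id s\bigg\|_2
\le C\omega(\UV)^{-1/2}\int_0^ts^{-1/2}\,\Id s\le C\omega(\UV)^{-1/2}.
\]
For $\UV=0$ this proves the asserted absolute convergence. Adding the three
estimates completes the proof.
\end{proof}

\subsection{Exponential moments}

The first step of the next proof is the argument of Nelson and Varadhan
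\cite{Nel66,Var69}.

\begin{lem}\label{lem:exp}
Let $p\in[1,\infty)$. Then $\EE[\eul^{pu_{\UV,t}(x)}]\le C$ for all
$\UV\in[0,\infty]$, $t\in[0,\tau]$ and $x\in\RR^{2N}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:L2} and Fatou's lemma it suffices to consider finite $\UV$.
Then
\begin{equation}\label{eq:double}
u_{\UV,t}(x)=\iint\limits_{0<r<s<t}\int_{B_\UV}v^2\eul^{-(s-r)\omega}\,
\ol{\zeta(X_r^x)}\,\zeta(X_s^x)\,\Id k\,\Id r\,\Id s-tN\Eren.
\end{equation}
Put $\alpha:=2\pi g^2N^2$. From $|\zeta|\le N$, $\Eren\ge0$ and
\eqref{eq:radial} we obtain the pathwise bound
\begin{equation}\label{eq:log}
u_{\UV,t}(x)\le\alpha t\ln(\omega(\UV)/\mbos).
\end{equation}

\smallskip\noindent
{\em Step~1: Short times.}
Let $t\le t_0:=1/(2p\alpha)$. Given $\lambda\ge0$, define $\sigma\ge0$ by
$\omega(\sigma)=\mbos\eul^{2\lambda}$. By \eqref{eq:log},
$pu_{\UV',t}(x)\le\lambda$ for all $\UV'\le\sigma$. So the event
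$\{pu_{\UV,t}(x)>\lambda+1\}$ is empty if $\UV\le\sigma$. If $\UV>\sigma$, it is
contained in $\{p(u_{\UV,t}(x)-u_{\sigma,t}(x))>1\}$, and Lemma~\ref{lem:L2}
gives $\|u_{\UV,t}(x)-u_{\sigma,t}(x)\|_2^2\le C/\omega(\sigma)$. By Chebyshev's
inequality we have, in both cases,
\[
\PP\big(pu_{\UV,t}(x)-1>\lambda\big)\le C\eul^{-2\lambda}.
\]
Consequently
\[
\EE\big[\eul^{pu_{\UV,t}(x)-1}\big]
\le1+\int_0^\infty\eul^{\lambda}\,\PP\big(pu_{\UV,t}(x)-1>\lambda\big)\,\Id\lambda\le1+C.
\]

\smallskip\noindent
{\em Step~2: All times.}
Consider \eqref{eq:double} at time $t+t'$. Split the domain of $(r,s)$ into the
triangles $\{s\le t\}$ and $\{r\ge t\}$ and the rectangle $\{r<t<s\}$. The
rectangle contributes at most $N^2\|v/\omega\|^2=\alpha/\mbos$. Therefore
\[
u_{\UV,t+t'}(x)\le u_{\UV,t}(x)+\hat u_{\UV,t'}(X_t^x)+\alpha/\mbos,
\]
where $\hat u$ is given by \eqref{eq:double} with $X_{t+\,\cdot}-X_t$ in place of
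$X$. That process has the law of $X$ and is independent of $\mathfrak F_t$. So
$M(t):=\sup_{\UV<\infty}\sup_x\EE[\eul^{pu_{\UV,t}(x)}]$ satisfies
\[
M(t+t')\le\eul^{p\alpha/\mbos}M(t)M(t').
\]
By Step~1, $M$ is bounded on $[0,t_0]$. Hence it is bounded on $[0,\tau]$.
\end{proof}

\section{The Feynman--Kac integrands}\label{sec:W}

\noindent
It remains to bound the operator-valued factor $D_{\UV,t}(x)$ and to put the
estimates together.

\subsection{Pathwise bounds}

For $t>0$ let $\gamma_t:=(1-\eul^{-t\omega})^{1/2}$, which is bounded away from
zero. By \eqref{eq:expv}, the assignment
\[
\mathcal J_t\expv{f}:=\expv{\eul^{-t\omega/2}f}\otimes\expv{\gamma_tf},\qquad f\in L^2(\RR^2),
\]
preserves scalar products. It therefore extends to a linear isometry
$\mathcal J_t:\Fock\to\Fock\otimes\Fock$. This is an instance of the standard
splitting map called $\check\Gamma(j)$ in \cite{DG99}.

\begin{lem}\label{lem:F}
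For $t>0$ and $h\in L^2(\RR^2)$, the series $F_{t/2}(h)$ converges in operator
norm, and
\[
F_{t/2}(h)\phi=\mathcal J_t^*\big(\phi\otimes\expv{h/\gamma_t}\big),\qquad\phi\in\Fock.
\]
\end{lem}

\begin{proof}
For every $n\ge0$ we have
\[
\frac1{n!}\ad(h)^n\eul^{-t\Id\Gamma(\omega)/2}\phi
=\mathcal J_t^*\big(\phi\otimes(n!)^{-1/2}(h/\gamma_t)^{\otimes n}\big),
\]
because the scalar product of $\expv{f}$ with either side equals
$\frac1{n!}\langle f|h\rangle^n\langle\expv{\eul^{-t\omega/2}f}|\phi\rangle$.
The $n$-th term of the series thus has norm at most
$(n!)^{-1/2}\|h/\gamma_t\|^n$, and we may sum over $n$.
\end{proof}

\begin{cor}\label{cor:D}
Let $t>0$ and $\UV\in[0,\infty]$. Then $D_{\UV,t}(x)$ is
$\mathfrak F_t$-measurable and separably valued. On every path it is norm
continuous in $x$ and satisfies $\|D_{\UV,t}(x)\|\le C$ and, for $\UV<\infty$,
\[
\|D_{\UV,t}(x)-D_{\infty,t}(x)\|\le C\omega(\UV)^{-1/2}.
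\]
\end{cor}

\begin{proof}
On the ball of radius $R$ in $L^2(\RR^2)$ the map $f\mapsto\expv{f}$ is bounded
and Lipschitz, since $\|f^{\otimes n}-h^{\otimes n}\|\le nR^{n-1}\|f-h\|$ there.
By Lemma~\ref{lem:F}, the same holds for $f\mapsto F_{t/2}(\gamma_tf)$, with
constants independent of $t$. We apply this to $f=-U_{\UV,t}^\pm(x)/\gamma_t$.
By \eqref{eq:Ubound}, these functions are dominated by
$N|v|/\omega\in L^2(\RR^2)$. So they lie in a fixed ball, and they depend
continuously on $x$ by dominated convergence. Removing the cutoff changes them
in norm by at most $N\|\chi_{B_\UV^c}v/\omega\|\le C\omega(\UV)^{-1/2}$. Finally,
$D_{\UV,t}(x)$ is a continuous function of two $\mathfrak F_t$-measurable
elements of the separable space $L^2(\RR^2)$.
\end{proof}

\subsection{Moments, convergence and continuity}\label{ssec:proofW}

\begin{proof}[Proof of Proposition~\ref{prop:W}]
Measurability follows from Corollary~\ref{cor:D}. By Lemmas~\ref{lem:exp}
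and~\ref{lem:Kato}, the factors $\eul^{u_{\UV,t}(x)}$ and
$\eul^{-\mathcal V_t(x)}$ are bounded in every $L^p(\PP)$ with $p<\infty$,
uniformly in $\UV$, $x$ and $t\le\tau$. Together with Corollary~\ref{cor:D} this
proves (i).

For real $r,s$ and $\theta\in(0,1)$ we have
$|\eul^r-\eul^s|\le(\eul^r+\eul^s)|r-s|^\theta$. Omitting $t$ and $x$, we infer
from Corollary~\ref{cor:D} that
\[
\|W_\UV-W_\infty\|\le C\eul^{-\mathcal V}(\eul^{u_\UV}+\eul^{u_\infty})
\big(|u_\UV-u_\infty|^\theta+\omega(\UV)^{-1/2}\big).
\]
By Lemma~\ref{lem:L2}, the last factor has $L^{2/\theta}(\PP)$-norm at most
$C\omega(\UV)^{-\theta/2}$. The product of the other factors is bounded in
$L^{2/(1-\theta)}(\PP)$. H\"older's inequality gives (ii).

For finite $\UV$, both $u_{\UV,t}(x)$ and $D_{\UV,t}(x)$ are continuous in $x$
on every path, by \eqref{eq:double} and Corollary~\ref{cor:D}. By
Lemma~\ref{lem:Kato}, $\mathcal V_t(x)$ is continuous in probability. So
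$x\mapsto W_{\UV,t}(x)$ is continuous in probability. It is bounded in
$L^4(\PP)$ by (i), hence continuous in $L^2(\PP)$. This continuity passes to
$\UV=\infty$ because (ii) is uniform in $x$.
\end{proof}

\appendix

\section{Path integrals of Kato decomposable potentials}\label{app:Kato}

\noindent
The next lemma is of a familiar type; compare \cite{BHL00} for Brownian motion.

\begin{lem}\label{lem:Kato}
Let $t\in(0,\tau]$. For every $x$, the integral $\mathcal V_t(x)$ converges
absolutely almost surely, and $\EE[\eul^{-p\mathcal V_t(x)}]\le C$ for every
$p\in[1,\infty)$. Moreover, $\mathcal V_t(y)\to\mathcal V_t(x)$ in probability
as $y\to x$.
\end{lem}

\begin{proof}
Let $R>0$ and $f:=\chi_{\{|\cdot|\le R\}}V$, so that
$|f|\in\mathcal K_X\cap L^1(\RR^{2N})$. Then
$\kappa(\delta):=\sup_z\EE[\int_0^\delta|f(X_s^z)|\,\Id s]$ tends to zero as
$\delta\downarrow0$. We split the time integrals at $\delta\in(0,t)$ and use
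\eqref{eq:density} on $[\delta,t]$. This gives
$\EE[\int_0^t|f(X_s^x)|\,\Id s]\le\kappa(\delta)+tb_\delta^N\|f\|_{L^1}$, which is
finite for small $\delta$, and
\[
\EE\bigg[\int_0^t|f(X_s^y)-f(X_s^x)|\,\Id s\bigg]
\le2\kappa(\delta)+tb_\delta^N\|f(\cdot+y)-f(\cdot+x)\|_{L^1}.
\]
The right hand side tends to zero if first $y\to x$ and then
$\delta\downarrow0$. So absolute convergence and continuity in probability hold
with $f$ in place of $V$. On the event $\{\sup_{s\le t}|X_s|\le R-|x|-1\}$ we
have $V(X_s^y)=f(X_s^y)$ for all $s\le t$ and $|y-x|\le1$. The probability of
this event tends to one as $R\to\infty$, since c\`adl\`ag paths are locally
bounded. Hence both properties hold for $V$.

The moment bound is Khas'minski\u{\i}'s lemma \cite{Kha59}. Choose $\delta>0$
such that $S(x):=p\int_0^\delta V_-(X_s^x)\,\Id s$ satisfies
$\sup_x\EE[S(x)]\le1/2$. Writing $S(x)^n/n!$ as a time-ordered integral and
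using the Markov property, we get $\EE[S(x)^n/n!]\le2^{-n}$. Thus
$\EE[\eul^{S(x)}]\le2$. Another application of the Markov property gives
$\EE[\eul^{-p\mathcal V_t(x)}]\le2^{\lceil\tau/\delta\rceil}$.
\end{proof}

\end{document}
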